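\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\V}{\mathcal{V}}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\sq}[2]{\langle #1,#2\rangle}
\newcommand{\he}{\hat{e}}
\newcommand{\cl}{\operatorname{cl}}

\title{The finite model property for LE-logics over\\ distributive and other locally finite lattice varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greco, Jipsen, Liang, Palmigiano and Tzimoulis proved the finite model property for LE-logics whose display calculi have finite backward proof search, and left the distributive case open. We show that finite search in the \emph{non-distributive} calculus already yields finite countermodels within every locally finite variety of lattices, and in particular distributive ones. The signature and the analytic structural rules are arbitrary. Their more general hypothesis, finiteness of search up to interderivability, is shown to be insufficient for distributive lattices. The construction also gives the finite model property and decidability for distributive involutive FL-algebras, without assuming cyclicity.

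\medskip
{\footnotesize\noindent\textbf{Keywords:} algebraic proof theory; normal lattice expansions; distributive logics; finite model property; display calculi; Chu construction.}
\end{abstract}

\section{Introduction}

Algebraic proof theory \cite{CGT,GJ13} studies varieties of ordered algebras by building their members out of sequent calculi. Greco, Jipsen, Liang, Palmigiano and Tzimoulis \cite{LE} carry out this programme for LE-logics, the logics of lattices with normal operations of any arity and order-type. For the display calculus D.LE extended with analytic structural rules, they prove cut elimination and give a criterion for the finite model property (FMP). The criterion concerns the set $(\Gamma\Rightarrow\Delta)^\leftarrow$ of sequents met in cut-free backward proof search from $\Gamma\Rightarrow\Delta$. The FMP holds if these sets are finite, as they are when no rule increases complexity \cite[Proposition 33]{LE}. More generally, it holds if each of them has finitely many antecedents up to interderivability \cite[Theorem 32]{LE}.

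The resulting countermodels are concept lattices, and need not be distributive. Distributivity can be imposed through a structural conjunction with contraction, but search then becomes infinite, and the FMP for distributive LE-logics is left open in \cite[Section 8]{LE}. There is a further obstacle on this route. Displaying a structural conjunction brings in Heyting implication, and Heyting implication together with an associative residuated product leads to undecidability, as recently shown for the logic of bunched implications \cite{GJKR}.

The closest positive results concern particular signatures or basic logics. Buszkowski \cite{Bus} proves the finite embeddability property for distributive residuated algebras. Kozak \cite{Koz09} proves the FMP for the distributive full Lambek calculus, and Galatos and Jipsen \cite{GJ17} extend it to non-increasing simple rules in that signature. In the presence of negation, Brady \cite{Bra}, building on Giambrone \cite{Gia}, decides the relevant logic RW, and Kozak \cite{Koz11} decides its cyclic non-commutative version.

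This paper proves the following results.
\begin{enumerate}
\item Let $\V$ be any locally finite variety of lattices, and $R$ any set of analytic structural rules in any LE-signature. If $(\Gamma\Rightarrow\Delta)^\leftarrow$ is finite and $\Gamma\Rightarrow\Delta$ fails in a model of $R$ whose lattice reduct lies in $\V$, then it fails in a finite such model (Theorem \ref{thm:main}). The rules may duplicate structures. The proof also applies to the variety of all lattices, where it gives back \cite[Proposition 33]{LE}.
\item The strongest conceivable transfer, namely that \cite[Theorem 32]{LE} remains true when distributivity is added, is false. It fails already for finitely many non-duplicating rules involving two unary diamonds and constants (Theorem \ref{thm:counter}).
\item Units and involutions make search infinite, but can still be handled. Involutive FL-algebras over any locally finite $\V$ have the FMP, and so do the cyclic ones with any non-duplicating rules (Theorem \ref{thm:infl}).
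\end{enumerate}

Instead of adding a structural conjunction, we start from a countermodel and use the search space to cut it down. Antecedents and succedents give rise to two lattices, which are then glued into one algebra. The gluing is a version, for LE-signatures, of the Chu construction \cite{Barr} and of twist products \cite{TW}; a polycategorical version appears in \cite{Shu}. The operations on the two lattices are convolutions in the sense of Day \cite{Day}. The division of the proof into soundness and a truth lemma follows \cite{GJ13,LE}.

Section \ref{sec:prel} fixes notation. Section \ref{sec:frames} describes the gluing, and Section \ref{sec:search} applies it to search spaces. Section \ref{sec:fmp} contains the main theorem and the counterexample, Section \ref{sec:ex} the applications, and Section \ref{sec:concl} some remaining questions.

\section{Preliminaries}\label{sec:prel}

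We recall the setting of \cite[Section 2]{LE}, in a notation that treats a connective and its residuals symmetrically.

\subsection{Signatures and algebras}

There are two \emph{sorts}, $+$ (antecedent) and $-$ (succedent). For a bounded lattice $A$, let $A^+=A$ and let $A^-$ be its order dual. The least element of $A^\sigma$ is written $0$.

A \emph{signature} is a set of \emph{families}. A family $e$ has \emph{ports} $0,\dots,n$, where $n\geq0$, with sorts $\sigma_0,\dots,\sigma_n$. It has operation symbols $e_0,\dots,e_n$, where $e_i$ has sort $-\sigma_i$ and takes one argument of sort $\sigma_j$ for each $j\ne i$. In $e_i(\bar a)$, the $i$th entry of $\bar a$ is absent or ignored. A connective $f\in\mathcal F$ of \cite{LE} and its residuals form a family with $e_0=f$ and $\sigma_0=-$, in which $\sigma_j=+$ exactly for the monotone coordinates $j$ of $f$. For $g\in\mathcal G$ all signs are reversed.

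An \emph{algebra} is a bounded lattice $A$ with operations $e_i^A:\prod_{j\ne i}A^{\sigma_j}\to A^{-\sigma_i}$ such that, for each family $e$ and each $\bar a$, the conditions
\[
a_i\le e_i^A(\bar a)\ \text{ in }A^{\sigma_i}\qquad(0\le i\le n)
\]
are equivalent. We abbreviate them by $A\models e(\bar a)$. Thus algebras are the fully residuated normal lattice expansions. The relation $A\models e(\bar a)$ is closed downwards and under finite joins in each coordinate $A^{\sigma_j}$, and each $e_i^A$ preserves finite joins in each argument. Finite joins always include the empty one. The algebra is \emph{over} a lattice variety $\V$ if $(A,\wedge,\vee)\in\V$.

\emph{Formulas} are built from proposition letters using $\top,\bot,\wedge,\vee$ and any chosen subset of the symbols $e_i$.

\subsection{Display calculi and search spaces}

\paragraph{Sequents.} Every formula $\varphi$ gives a \emph{structure} $\varphi^\sigma$ of each sort $\sigma$. Further structures are formed with structural connectives $\he_i$, sorted like the $e_i$. A \emph{sequent} is an unordered pair $\sq su$ of structures of opposite sorts, also written $\Gamma\Rightarrow\Delta$ with $\Gamma$ of sort $+$. If $s$ has sort $\sigma$, the sequent is \emph{true} under a valuation when $s\le u$ in $A^\sigma$, with $\he_i$ read as $e_i^A$.

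The display postulates make the sequents $\sq{s_i}{\he_i(\bar s)}$, $0\le i\le n$, interderivable. We write $\he(\bar s)$ for any of them. Besides the usual introduction rules for the lattice connectives, there are two for each formula $\chi=e_i(\bar\varphi)$:
\[
\frac{\sq{\he_i(\bar\varphi)}{u}}{\sq{\chi^{-\sigma_i}}{u}}\ (\mathrm I_1)
\qquad\qquad
\frac{\sq{s_j}{\varphi_j^{-\sigma_j}}\quad(j\ne i)}{\sq{\chi^{\sigma_i}}{\he_i(\bar s)}}\ (\mathrm I_2).
\]

\paragraph{Structural rules.} \emph{Meta-structures} and \emph{meta-sequents} have sorted variables in place of formulas. Up to display, a meta-sequent $P$ is a finite unrooted tree. Its \emph{nodes} are the occurrences of structural connectives, constants included, and its \emph{leaves} are the occurrences of variables. Each edge determines a form $\sq ST$ of $P$. Each node determines a form $\he(S_0,\dots,S_n)$, and we call the $S_j$ its \emph{branches}. If a leaf $\ell$ carries the variable $X$, its edge determines a form $\sq X{P_\ell}$. We write $P_X$ for $P_\ell$ when $X$ occurs only once.

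An \emph{analytic structural rule} has finitely many meta-sequents as premises, and a conclusion in which no variable is repeated and every variable of the premises occurs. A variable is \emph{duplicated} if it occurs more than once in a single premise. A rule with no duplicated variable is \emph{linear}. For a set $R$ of analytic structural rules, an \emph{$R$-algebra} is an algebra in which they hold as quasi-inequalities. If $R$ mentions the structural bounds $\hat\top,\check\bot$ of \cite{LE}, we regard them as one-port families and put their weakening rules in $R$. These rules force the intended values.

\paragraph{Search spaces.} Fix $R$. A \emph{search space} is a set $K$ of sequents which, whenever it contains the conclusion of an instance of a display postulate, an introduction rule or a rule of $R$, contains all its premises. Cut is not included. The least search space containing $\sq su$ is $\sq su^\leftarrow$.

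For structures of the same sort, write $s\red s'$ (\emph{$s$ reduces to $s'$}) if $\sq{s'}u\in\sq su^\leftarrow$ for every $u$. The following facts are obtained by displaying the structure concerned.

\begin{lem}\label{lem:red}
\begin{enumerate}
\item The relation $\red$ is a preorder preserved by the structural connectives. If $K$ is a search space, $\sq su\in K$ and $s\red s'$, then $\sq{s'}u\in K$.
\item Both $(\varphi\wedge\psi)^\sigma$ and $(\varphi\vee\psi)^\sigma$ reduce to $\varphi^\sigma$ and to $\psi^\sigma$.
\item Let $\chi=e_i(\bar\varphi)$. Then $\chi^{-\sigma_i}\red\he_i(\bar\varphi)$. If $s_i\red\chi^{\sigma_i}$ and $k\ne i$, then $\he_k(\bar s)\red\varphi_k^{-\sigma_k}$.
\item If $X$ occurs exactly once in a premise $Q$ of a rule of $R$ with conclusion $P$, then $P_X(\bar s)\red Q_X(\bar s)$ for every instantiation $\bar s$ of the other variables.
\end{enumerate}
\end{lem}

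\section{Two-sided frames and their complex algebras}\label{sec:frames}

This section constructs an algebra from two lattices, one for each sort. Unlike a concept lattice, it is a sublattice of a product, so it inherits lattice identities.

\begin{definition}
A \emph{two-sided frame} consists of complete lattices $D^+$ and $D^-$, operations $e_i:\prod_{j\ne i}D^{\sigma_j}\to D^{-\sigma_i}$ preserving all joins in each argument, and relations $N\subseteq D^+\times D^-$ and $N_e\subseteq\prod_jD^{\sigma_j}$. Fixing all coordinates but one in any of these relations must give a principal ideal. We write the arguments of $N$ in either order.
\end{definition}

The \emph{complex algebra} $B$ of the frame consists of the pairs $\beta=(\beta^+,\beta^-)\in N$. It is a bounded sublattice of the product of $D^+$ with the order dual of $D^-$. Thus
\[
\beta\le\gamma\text{ in }B^\sigma\quad\text{iff}\quad\beta^\sigma\le\gamma^\sigma\text{ and }\gamma^{-\sigma}\le\beta^{-\sigma}.
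\]
To define $\gamma=e_i^B(\bar\beta)$, put $d_j=\beta_j^{\sigma_j}$ for $j\ne i$. Let $\gamma^{-\sigma_i}=e_i(\bar d)$, and let $\gamma^{\sigma_i}$ be the greatest $d_i$ such that
\begin{equation}\label{eq:chu}
N(d_i,e_i(\bar d)),\qquad N_e(\bar d),\qquad e_k(\bar d)\le\beta_k^{-\sigma_k}\ \text{ for all }k\ne i.
\end{equation}
It exists because each condition defines a principal ideal. The first condition gives $\gamma\in B$.

\begin{prop}\label{prop:chu}
$B$ is an algebra. With $d_j=\beta_j^{\sigma_j}$ for all $j$, we have $B\models e(\bar\beta)$ iff $N_e(\bar d)$ and $e_k(\bar d)\le\beta_k^{-\sigma_k}$ for all $k$.
\end{prop}
\begin{proof}
The inequality $\beta_i\le e_i^B(\bar\beta)$ in $B^{\sigma_i}$ says that $e_i(\bar d)\le\beta_i^{-\sigma_i}$ and that $d_i$ satisfies \eqref{eq:chu}. The first condition of \eqref{eq:chu} is redundant here, since $N(d_i,\beta_i^{-\sigma_i})$. What remains is the stated condition, which does not depend on $i$.
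\end{proof}

An assignment $\beta$ of variables in $B$ \emph{induces} the assignment $d$ in the frame with $d(X)=\beta(X)^\sigma$ for $X$ of sort $\sigma$. By induction, every meta-structure $S$ of sort $\sigma$ satisfies
\begin{equation}\label{eq:component}
S^B(\beta)^\sigma=S(d).
\end{equation}
A meta-sequent \emph{holds at $d$} if $N(S(d),T(d))$ at each of its edges $\sq ST$, and $N_e(S_0(d),\dots,S_n(d))$ at each of its nodes $\he(S_0,\dots,S_n)$.

\begin{lem}\label{lem:tree}
Let $\beta$ induce $d$. A meta-sequent $P$ is true in $B$ under $\beta$ iff
\begin{enumerate}
\item[(a)] $P$ holds at $d$, and
\item[(b)] $P_\ell(d)\le\beta(X)^{-\sigma}$ for every leaf $\ell$, where $X$ is its variable and $\sigma$ the sort of $X$.
\end{enumerate}
\end{lem}
\begin{proof}
If $P$ is true, so are all its displayed forms. Then (a) and (b) follow from \eqref{eq:component}, by Proposition \ref{prop:chu} at nodes and by the definition of $B$ and its order at edges and leaves.

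For the converse we use induction on the number of nodes. With no node, (b) is the definition of the order. With one node, Proposition \ref{prop:chu} applies. Otherwise choose an edge $S\Rightarrow T$ between two nodes. By (a), $\gamma=(S(d),T(d))$ belongs to $B$. Assign $\gamma$ to fresh variables $X$ of sort $+$ and $Y$ of sort $-$, so that $d(X)=S(d)$ and $d(Y)=T(d)$. The meta-sequents $S\Rightarrow Y$ and $X\Rightarrow T$ inherit (a) and (b) from $P$, and (b) is an equality at their new leaves. They have fewer nodes than $P$, so $S^B(\beta)\le\gamma\le T^B(\beta)$.
\end{proof}

\section{Frames of search spaces}\label{sec:search}

We now attach a two-sided frame to a search space and a countermodel. Its complex algebra will validate the structural rules and remain a countermodel.

\subsection{Safe structures}

Condition (b) of Lemma \ref{lem:tree} looks at a rule from each of its variables. At a duplicated variable this is a problem, which we avoid by discarding certain structures.

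\begin{definition}
A structure is \emph{critical} if it is an instance of $P_X$, where $P$ is the conclusion of a rule of $R$ that duplicates $X$. A structure is \emph{safe} if none of its reducts has a critical substructure. A \emph{grade} of a search space $K$ is a safe structure that is a side of some sequent in $K$. We call $K$ \emph{tame} if each of its sequents has a safe side.
\end{definition}

\begin{lem}\label{lem:safe}
Let $K$ be a search space.
\begin{enumerate}
\item If $s$ is a grade and $s\red s'$, then every substructure of $s'$ is a grade.
\item If $K$ is finite, or if all rules of $R$ are linear, then $K$ is tame.
\item Let $K$ be tame, let $P$ have at least one node, and let $P(\bar s)\in K$ result from putting grades at the leaves of $P$. Then at some node of $P$ all the instantiated branches are grades.
\end{enumerate}
\end{lem}
\begin{proof}
1. A substructure of $s'$ can be displayed in a sequent of $K$. Each of its reducts is a substructure of a reduct of $s$, so it is safe.

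2. If the rules are linear, nothing is critical. In general, suppose that a sequent of $K$ has two unsafe sides. Reducing both and displaying, we find $\sq cu\in K$ such that $c$ is critical and $u$ has a critical substructure $c'$. Up to display, $\sq cu$ is the conclusion of a rule instance in which $u$ instantiates a duplicated variable. Take a premise with two copies of $u$ and display one of them. This gives $\sq u{u'}\in K$, where $u$ is a substructure of $u'$. It is a proper one, since the sorts differ. Now display $c'$ inside the first side $u$. We obtain $\sq{c'}{u''}\in K$, where $u''$ contains $u'$. So $c'$ is critical, $u''$ has a critical substructure, and $u''$ is larger than $u$. Iteration shows that $K$ is infinite.

3. Suppose that every node has an unsafe branch, and let each node choose the edge leading into one. Since the leaves carry grades, each chosen edge joins two nodes. There are fewer such edges than nodes, so some edge is chosen from both ends. It determines a sequent of $K$ with two unsafe sides, contrary to tameness.
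\end{proof}

\subsection{The frame}

For the rest of this section, fix a tame search space $K$, an $R$-algebra $A$ and a valuation $v$ in $A$. Elements attached to a structure of sort $\sigma$ are compared and joined in $A^\sigma$.

\begin{definition}
A \emph{support} assigns to each grade $s$ of sort $\sigma$ a finite set $A_s\subseteq A^\sigma$, closed under finite joins, such that for all grades of the forms shown:
\begin{enumerate}
\item[(S1)] $A_{s'}\subseteq A_s$ if $s\red s'$;
\item[(S2)] $v(\varphi)\in A_{\varphi^\sigma}$;
\item[(S3)] $e_i^A(\bar a)\in A_{\he_i(\bar s)}$ if $a_j\in A_{s_j}$ for all $j\ne i$.
\end{enumerate}
\end{definition}

Fix a support. Each $A_s$ is a lattice under the order of $A^\sigma$, though its meets may be smaller than those of $A^\sigma$. Let $D^\sigma$ consist of the functions $d$ on the grades of sort $\sigma$ such that
\[
d(s)\in A_s,\qquad\text{and}\qquad d(s')\le d(s)\ \text{ whenever }s\red s'.
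\]
This set is closed under all joins of $\prod_sA_s$. It is also closed under binary meets: by (S1), the meet of $d(s')$ and $d'(s')$ in $A_{s'}$ is a lower bound of $d(s)$ and $d'(s)$ in $A_s$.

Write $\bar d[\bar s]$ for the tuple $(d_j(s_j))_j$, and define
\begin{align*}
e_i(\bar d)(s)&=\bigvee\{e_i^A(\bar d[\bar s]): s\red\he_i(\bar s)\},\\
N_e(\bar d)&\iff A\models e(\bar d[\bar s])\ \text{ for all grades $\bar s$ with }\he(\bar s)\in K,\\
N(d,d')&\iff d(s)\le d'(s')\text{ in $A$ for all grades $s,s'$ with }(s\Rightarrow s')\in K.
\end{align*}
In the first line the $s_j$ are grades by Lemma \ref{lem:safe}.1, and all joinands lie in the finite set $A_s$. Joins in $D^\sigma$ are finite in each coordinate, so these data form a two-sided frame. Let $B$ be its complex algebra.

Given an assignment $d$ and a grade $s_\ell$ for each leaf $\ell$ of a meta-structure or meta-sequent, let $d[\bar s]$ put the element $d(X)(s_\ell)$ of $A$ at each leaf $\ell$ carrying $X$. Different occurrences of a variable may receive different grades.

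\begin{lem}\label{lem:eval}
\begin{enumerate}
\item $S(d)(s)=\bigvee\{S^A(d[\bar s]): s\red S(\bar s)\}$ for every meta-structure $S$ and grade $s$ of the same sort.
\item A meta-sequent $P$ holds at $d$ iff $P$ is true in $A$ at $d[\bar s]$ for all grades $\bar s$ with $P(\bar s)\in K$.
\end{enumerate}
\end{lem}
\begin{proof}
1. For a variable this is the monotonicity condition defining $D^\sigma$. Let $S=\he_i(\bar S)$. By induction and preservation of joins, $S(d)(s)$ is the join of the elements $S^A(d[\bar s])$ for which there are grades $u_j$ with $s\red\he_i(\bar u)$ and $u_j\red S_j(\bar s)$. This condition implies $s\red S(\bar s)$. Conversely, if $s\red S(\bar s)$, we can take $u_j=S_j(\bar s)$.

2. By item 1, the condition at a node $\he(S_0,\dots,S_n)$ says that $P$ is true at $d[\bar s]$ whenever there are grades $u_j\red S_j(\bar s)$ with $\he(\bar u)\in K$. The condition at an edge is analogous. All such $\bar s$ satisfy $P(\bar s)\in K$, which proves the implication from right to left. Conversely, let $P(\bar s)\in K$. Apply the condition at the node given by Lemma \ref{lem:safe}.3, with $u_j=S_j(\bar s)$. If $P$ has no node, use its only edge.
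\end{proof}

\subsection{Soundness of the structural rules}

\begin{prop}\label{prop:sound}
$B$ is an $R$-algebra.
\end{prop}
\begin{proof}
Take a rule of $R$ with conclusion $P$, and an assignment $\beta$ that makes its premises true in $B$. Let $\beta$ induce $d$. The premises satisfy (a) and (b) of Lemma \ref{lem:tree}, and we verify these for $P$.

(a) Let $\bar s$ be grades with $P(\bar s)\in K$. Since $P$ repeats no variable, $\bar s$ defines an instance of the rule. So $Q(\bar s)\in K$ for every premise $Q$, and $Q$ is true in $A$ at $d[\bar s]$ by Lemma \ref{lem:eval}.2. As $A$ validates the rule, $P$ is true there too. Hence $P$ holds at $d$.

(b) Let $X$ be a variable of $P$ of sort $\sigma$, let $s$ be a grade with $s\red P_X(\bar s)$, and put $b=\beta(X)^{-\sigma}(s)$. By Lemma \ref{lem:eval}.1, we must show that $P_X^A(d[\bar s])\le b$ in $A^{-\sigma}$. This says that $P$ is true in $A$ when $X$ is assigned $b$ and the other variables are assigned $d[\bar s]$. It suffices to show that every premise $Q$ is true under this assignment. Since $s$ is safe, $X$ is not duplicated, so there are two cases.

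If $X$ occurs once in $Q$, then $s\red Q_X(\bar s)$ by Lemma \ref{lem:red}.4. Lemma \ref{lem:eval}.1 and condition (b) for $Q$ give
\[
Q_X^A(d[\bar s])\le Q_X(d)(s)\le b\quad\text{in }A^{-\sigma},
\]
as required. If $X$ does not occur in $Q$, choose $u$ with $\sq us\in K$. Then $\sq u{P_X(\bar s)}\in K$, so $Q(\bar s)\in K$, and Lemma \ref{lem:eval}.2 applies.
\end{proof}

\subsection{Truth lemma}

For a formula $\varphi$, define $[\varphi]^\sigma\in D^\sigma$ by $[\varphi]^\sigma(s)=v(\varphi)$ if $s\red\varphi^\sigma$, and $[\varphi]^\sigma(s)=0$ otherwise. We say that $\beta\in B$ \emph{tracks} $\varphi$ if, for both sorts $\sigma$,
\begin{enumerate}
\item[(T1)] $[\varphi]^\sigma\le\beta^\sigma$;
\item[(T2)] $\beta^\sigma(s)\le v(\varphi)$ in $A^\sigma$ for every grade $s$ with $\sq s{\varphi^{-\sigma}}\in K$.
\end{enumerate}
For a letter $p$, the pair $([p]^+,[p]^-)$ belongs to $B$ and tracks $p$, since its components take only the values $v(p)$ and $0$.

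\begin{lem}\label{lem:reflect}
Let $P$ repeat no variable and be true in $B$ under $\beta$, and let $P(\bar s)\in K$. Suppose that for each variable $X$, of sort $\sigma$, an element $a_X\in A$ is given in one of two ways:
\begin{enumerate}
\item[(i)] $s_X$ is a grade and $a_X=\beta(X)^\sigma(s_X)$;
\item[(ii)] $s_X=\varphi^\sigma$, where $\beta(X)$ tracks $\varphi$, and $a_X=v(\varphi)$.
\end{enumerate}
Then $P$ is true in $A$ at $\bar a$.
\end{lem}
\begin{proof}
Let $\beta$ induce $d$. By (T1), $a_X\le d(X)(s_X)$ whenever $s_X$ is a grade. If all $s_X$ are grades, then $P$ is true at $d[\bar s]$ by Lemmas \ref{lem:tree} and \ref{lem:eval}.2, and hence at $\bar a$. Otherwise some $s_X=\varphi^\sigma$ is unsafe. By tameness $s=P_X(\bar s)$ is a grade, and so are its substructures. Lemma \ref{lem:eval}.1, Lemma \ref{lem:tree}(b) and (T2) give, in $A^{-\sigma}$,
\[
P_X^A(\bar a)\le P_X(d)(s)\le\beta(X)^{-\sigma}(s)\le v(\varphi)=a_X.\qedhere
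\]
\end{proof}

\begin{lem}[Truth lemma]\label{lem:truth}
Let $h$ be a valuation in $B$ such that $h(p)$ tracks $p$ for every letter $p$. Then $h(\chi)$ tracks $\chi$ for every formula $\chi$.
\end{lem}
\begin{proof}
We use induction on $\chi$. For $\top$, the component $h(\top)^+$ is the top of $D^+$ and $h(\top)^-=0$, so both conditions are immediate. The case of $\bot$ is dual.

Let $\chi=\varphi\wedge\psi$. Then $h(\chi)^+=h(\varphi)^+\wedge h(\psi)^+$ and $h(\chi)^-=h(\varphi)^-\vee h(\psi)^-$. By Lemma \ref{lem:red}.2, $[\chi]^+$ is below both $[\varphi]^+$ and $[\psi]^+$, and $[\chi]^-\le[\varphi]^-\vee[\psi]^-$. This gives (T1). If $\sq s{\chi^{-\sigma}}\in K$, then $\sq s{\varphi^{-\sigma}}$ and $\sq s{\psi^{-\sigma}}$ are in $K$, so (T2) for $\varphi$ and $\psi$ gives (T2) for $\chi$. Disjunction is dual.

Let $\chi=e_i(\bar\varphi)$. Put $\sigma=\sigma_i$ and $\gamma=h(\chi)$, and for $j\ne i$ put $\beta_j=h(\varphi_j)$ and $d_j=\beta_j^{\sigma_j}$. Recall that $\gamma^{-\sigma}=e_i(\bar d)$. Rule $(\mathrm I_2)$ and (T2) for the $\varphi_j$ give the following.
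\begin{itemize}
\item[$(*)$] If $\he(\bar s)\in K$ and $s_i\red\chi^\sigma$, then $d_j(s_j)\le v(\varphi_j)$ for each $j\ne i$ such that $s_j$ is a grade.
\end{itemize}

\emph{(T1) for $-\sigma$.} If a grade $s$ reduces to $\chi^{-\sigma}$, it reduces to $\he_i(\bar\varphi)$. Hence $\gamma^{-\sigma}(s)\ge e_i^A(\bar d[\bar\varphi])\ge v(\chi)$, by (T1) for the $\varphi_j$.

\emph{(T2) for $\sigma$.} If $s$ is a grade and $\sq s{\chi^{-\sigma}}\in K$, then $\sq s{\he_i(\bar\varphi)}\in K$. The meta-sequent $\sq{X_i}{\he_i(\bar X)}$ is true in $B$ under $X_i\mapsto\gamma$, $X_j\mapsto\beta_j$. Lemma \ref{lem:reflect} yields $\gamma^\sigma(s)\le v(\chi)$.

\emph{(T2) for $-\sigma$.} Let $s$ be a grade with $\sq s{\chi^\sigma}\in K$. Whenever $s\red\he_i(\bar s)$, fact $(*)$ with $s_i=\chi^\sigma$ gives $e_i^A(\bar d[\bar s])\le v(\chi)$. Hence $\gamma^{-\sigma}(s)\le v(\chi)$.

\emph{(T1) for $\sigma$.} We check that $d_i=[\chi]^\sigma$ satisfies the three conditions \eqref{eq:chu}. Only grades $s_i\red\chi^\sigma$ matter, since $d_i$ vanishes elsewhere. The first condition follows from (T2) for $-\sigma$. The second follows from $(*)$, because $A\models e(\bar a)$ for the tuple with $a_i=v(\chi)$ and $a_j=v(\varphi_j)$. For the third, let $k\ne i$, and let $s$ be a grade with $s\red\he_k(\bar s)$ and $s_i\red\chi^\sigma$. Choose any $s_k$ with $\sq{s_k}s\in K$. Then $\he(\bar s)\in K$, so $(*)$ gives $d_j(s_j)\le a_j$ for $j\ne i,k$. Moreover $s\red\varphi_k^{-\sigma_k}$ by Lemma \ref{lem:red}.3. Using (T1) for $\varphi_k$, we obtain
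\[
e_k^A(\bar d[\bar s])\le e_k^A(\bar a)\le v(\varphi_k)\le\beta_k^{-\sigma_k}(s)\quad\text{in }A^{-\sigma_k}.
\]
Taking the join over $\bar s$ gives $e_k(\bar d)\le\beta_k^{-\sigma_k}$.
\end{proof}

\begin{prop}\label{prop:counter}
Let $h$ be as in Lemma \ref{lem:truth}. Every sequent of $K$ that is false in $A$ under $v$ is false in $B$ under $h$.
\end{prop}
\begin{proof}
Write the sequent as $P(\bar\varphi)$, with a separate variable for each occurrence of a formula as a substructure. Then apply Lemmas \ref{lem:truth} and \ref{lem:reflect}.
\end{proof}

\section{Finite model property}\label{sec:fmp}

We first show that a finite search space always has a suitable support. We then show that finiteness up to interderivability is not enough.

\subsection{Finite search spaces}

Call a lattice variety $\V$ \emph{admissible} if it is locally finite or is the variety of all lattices. Let $A$ be an algebra over an admissible $\V$, and let $Y\subseteq A^\sigma$ be finite. If $\V$ is locally finite, let $\cl(Y)$ be the sublattice of $A^\sigma$ generated by $Y\cup\{0\}$. Otherwise let it be the set of finite joins of elements of $Y$. In both cases $\cl(Y)$ is finite.

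If every set of a support has this form, then $B$ is over $\V$. Indeed, in the locally finite case, both $D^+$ and the dual of $D^-$ are sublattices of powers of $A$.

\begin{thm}\label{thm:main}
Let $\V$ be admissible, let $R$ be a set of analytic structural rules in any signature, and suppose that $(\Gamma\Rightarrow\Delta)^\leftarrow$ is finite. If $\Gamma\Rightarrow\Delta$ fails in an $R$-algebra over $\V$, then it fails in a finite $R$-algebra over $\V$.
\end{thm}
\begin{proof}
Let the sequent be false under $v$ in the $R$-algebra $A$ over $\V$, and let $K=(\Gamma\Rightarrow\Delta)^\leftarrow$. This search space is tame by Lemma \ref{lem:safe}.2, and has finitely many grades. Define the rank of a grade as the largest number of structural connectives in one of its reducts. If $s\red\he_i(\bar s)$, then each $s_j$ has smaller rank than $s$, because $\red$ is preserved by $\he_i$. By recursion on rank, put
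\[
A_s=\cl\bigl(\{v(\varphi):s\red\varphi^\sigma\}\cup\{e_i^A(\bar a):s\red\he_i(\bar s),\ a_j\in A_{s_j}\text{ for }j\ne i\}\bigr),
\]
where $\sigma$ is the sort of $s$. These sets are finite and satisfy (S1)--(S3). The resulting algebra $B$ is finite and over $\V$. It is an $R$-algebra by Proposition \ref{prop:sound}. By Proposition \ref{prop:counter}, it refutes $\Gamma\Rightarrow\Delta$ under $h(p)=([p]^+,[p]^-)$.
\end{proof}

Call a rule \emph{non-increasing} if it is linear and no premise has more symbols (variables and structural connectives) than the conclusion.

\begin{cor}\label{cor:dist}
Let $R$ consist of the rules corresponding to a set $\Sigma$ of analytic inductive LE-axioms, and suppose that $(\Gamma\Rightarrow\Delta)^\leftarrow$ is always finite. Then the distributive LE-logic axiomatized by $\Sigma$ has the FMP. It is decidable if $\Sigma$ and the signature are finite. The hypothesis on search holds whenever the signature is finite and the rules are non-increasing.
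\end{cor}
\begin{proof}
We use two known facts: analytic inductive axioms are preserved by canonical extensions \cite{CP}, and on perfect algebras, finite ones included, they are equivalent to their rules \cite{GMPTZ,CGPT}. An underivable sequent therefore fails in a distributive $R$-algebra, namely the canonical extension of the Lindenbaum algebra. Theorem \ref{thm:main} gives a finite one, which validates $\Sigma$. Decidability follows by enumerating proofs and finite algebras. Finally, with non-increasing rules, backward search introduces no new letters and never increases the number of symbols.
\end{proof}

\subsection{Search spaces that are finite up to interderivability}

Antecedents $\Gamma$ and $\Gamma'$ are \emph{interderivable} if the rules passing between $\Gamma\Rightarrow Y$ and $\Gamma'\Rightarrow Y$ are derivable in both directions. Item 1 below is the hypothesis under which \cite[Theorem 32]{LE} gives the FMP over all lattices.

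\begin{thm}\label{thm:counter}
There is a finite set $R$ of linear analytic structural rules, for two monotone unary connectives and finitely many constants, such that:
\begin{enumerate}
\item every $(\Gamma\Rightarrow\Delta)^\leftarrow$ has finitely many antecedents up to interderivability;
\item some sequent fails in a distributive $R$-algebra but in no finite distributive $R$-algebra.
\end{enumerate}
\end{thm}
\begin{proof}
There is a finite set $T$ of Wang tiles that tiles $\mathbb Z^2$, but has no tiling invariant under a non-zero translation \cite{Ber,Rob}. Let $C=T\cup\{*_1,*_2\}$. For $i=1,2$, let $E_i\subseteq C^2$ consist of:
\begin{itemize}
\item the pairs of tiles $(\tau,\tau')$ such that $\tau'$ may follow $\tau$ in the $i$th coordinate direction;
\item the pairs $(\tau,*_i)$ and $(*_i,\tau)$ for $\tau\in T$;
\item all pairs in $\{*_1,*_2\}^2$.
\end{itemize}
Take $\Diamond_1,\Diamond_2\in\mathcal F$, and constants $f_c\in\mathcal F$ and $g_c\in\mathcal G$ for $c\in C$. Consider the axioms
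\begin{gather}
\Diamond_1\Diamond_2x=\Diamond_2\Diamond_1x,\qquad\Diamond_i^3x=\Diamond_i^2x,\label{ax:monoid}\\
x\le\bigvee_{c\in C}f_c,\qquad\bigwedge_{c\in C}g_c\le x,\qquad f_c\le g_{c'}\quad(c\ne c'),\label{ax:colour}\\
\Diamond_if_{c'}\le g_c\quad((c,c')\notin E_i),\qquad f_\tau\le\bigvee_{\tau'\in T}\Diamond_if_{\tau'}\quad(\tau\in T).\label{ax:edge}
\end{gather}
For meta-structures of sort $+$, an inequality $S\le\bigvee_kS_k$ is equivalent to the rule with premises $S_k\Rightarrow Y$ and conclusion $S\Rightarrow Y$. The axiom involving $\bigwedge$ is dual. The axioms with a single $g_c$ on the right are rules without premises. All these rules are analytic and linear, and they make up $R$.

1. An antecedent is a string of structural diamonds applied to a formula or a structural constant. By \eqref{ax:monoid} and display, it is interderivable with one whose string is $\hat\Diamond_1^a\hat\Diamond_2^b$ with $a,b\le2$. Only subformulas of $\Gamma\Rightarrow\Delta$ occur in the search, so there are finitely many classes.

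2. We use the sequent $\bigvee_{\tau\in T}f_\tau\Rightarrow\bot$. Colour $\mathbb Z^2$ by a tiling and add two points $*_1,*_2$, each with itself as colour. Let the relation $\to_i$ consist of the unit steps in direction $i$, all pairs $(x,*_i)$ and $(*_i,x)$, and all pairs of stars. Its square is the universal relation. Both composites of $\to_1$ and $\to_2$ consist of the translation by $(1,1)$ together with all pairs involving a star. On the power set, let $\Diamond_i$ be preimage under $\to_i$, let $f_c$ be the set of points of colour $c$, and let $g_c$ be its complement. This is a distributive $R$-algebra in which the sequent fails.

Suppose that it fails in a finite distributive $R$-algebra, and let $J$ be the set of join-prime elements. By \eqref{ax:colour}, each $j\in J$ satisfies $j\le f_c$ for some $c$ and $j\not\le g_{c'}$ for some $c'$, and any such $c$ and $c'$ are equal. Call this value the colour of $j$, and call $j$ \emph{live} if its colour is a tile. There is a live element, since the sequent fails.

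Write $j\to_ij'$ if $j\le\Diamond_ij'$. By primeness, $j\le\Diamond_ia$ iff $j\to_ij'$ for some $j'\le a$ in $J$. Hence $\to_1$ and $\to_2$ commute. By \eqref{ax:edge}, the colours along $\to_i$ form a pair in $E_i$, and every live element has a live $\to_i$-successor. If $j,j'$ are live and $j\to_2m\to_1j'$, then $m$ is live: the first step excludes the colour $*_1$ and the second excludes $*_2$. The same holds with the indices exchanged. So the two relations still commute when restricted to live elements.

By finiteness there is a closed path $j_0\to_1j_0'\to_2j_1\to_1\cdots\to_2j_n=j_0$ of live elements with $n\ge1$. For $a\in\mathbb Z$, place $j_{a\bmod n}$ at $(a,a)$ and $j'_{a\bmod n}$ at $(a+1,a)$. Fill the remaining diagonals of $\mathbb Z^2$ one at a time, using commutativity to complete unit squares and making the choices with period $n$. The colours then form a tiling invariant under $(n,n)$, a contradiction.
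\end{proof}

\section{Examples}\label{sec:ex}

We give direct instances of Theorem \ref{thm:main}, and then apply Section \ref{sec:search} to some infinite search spaces.

\subsection{Modal and Lambek--Grishin logics}

The rules for the Grishin interaction principles \cite[Section 7.3]{LE} are non-increasing, as are associativity, exchange and weakening for either product. By Corollary \ref{cor:dist}, the distributive Lambek--Grishin calculus has the FMP and is decidable with any selection of these rules. The same holds after adding finitely many normal connectives and non-increasing rules, such as the rule in \cite[Example 9]{LE}.

For a duplicating rule, take $\Diamond p\le p\circ p$ in the language of two monotone $\mathcal F$-connectives $\Diamond$ and $\circ$. Up to display, every sequent has a formula as succedent. Measure sequents of this form by their length, except that $|\Diamond x|=|\hat\Diamond x|=2|x|+2$. Backward search does not increase this measure, so Theorem \ref{thm:main} applies.

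\subsection{Involutive FL-algebras}

An \emph{involutive FL-algebra} is a residuated lattice with an associative product $\circ$, a unit $t$ and a constant $z_0$, such that the maps ${\sim}x=x\backslash z_0$ and $\neg x=z_0/x$ are mutually inverse. As always, we assume bounds. The algebra is \emph{cyclic} if ${\sim}=\neg$. We use the standard facts (see \cite{GJ13}) that $\delta={\sim}{\sim}$ is an automorphism and that
\begin{equation}\label{eq:infl}
{\sim}(z/y)=y\circ{\sim}z,\qquad{\sim}(x\backslash z)={\sim}z\circ\delta x,\qquad x\le y\iff x\circ{\sim}y\le{\sim}t.
\end{equation}
The signature has a family for $\circ,\backslash,/$ and one for $t$. It has two families for the pair ${\sim},\neg$, one with two $+$ ports and one with two $-$ ports, so that both negations apply to both sorts. Structural bounds are not included.

\begin{thm}\label{thm:infl}
Let $\V$ be admissible. In each of the following classes, an inequality that fails in some member fails in a finite member:
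\begin{enumerate}
\item the involutive FL-algebras over $\V$;
\item the cyclic involutive FL-algebras over $\V$ that validate a given set $R_1$ of linear analytic structural rules in this signature.
\end{enumerate}
\end{thm}

Over all lattices, item 1 is due to Galatos and Jipsen \cite{GJ13}. The bookkeeping of iterated negations below follows their paper and \cite{Abr}.

\begin{proof}
\emph{Words and rules.} Consider words whose letters are $\varphi^{(k)}$ with $k\in\mathbb Z$. In case 2, exponents are read modulo $2$. A letter $\varphi^{(k)}$ denotes ${\sim}^k\varphi$, and a word denotes the product of its letters. Let $\delta w$ be the word $w$ with all exponents raised by $2$. For $\Gamma,\Gamma'$ of sort $+$ and $\Delta$ of sort $-$, and with hats omitted from non-constant connectives, define
\begin{gather*}
\omega(\varphi^+)=\varphi^{(0)},\qquad\omega(\varphi^-)=\varphi^{(1)},\qquad\omega(\hat t)=\varepsilon,\qquad\omega(\Gamma\Rightarrow\Delta)=\omega\Gamma\,\omega\Delta,\\
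\omega(\Gamma\circ\Gamma')=\omega\Gamma\,\omega\Gamma',\qquad\omega(\Delta/\Gamma)=\omega\Gamma\,\omega\Delta,\qquad\omega(\Gamma\backslash\Delta)=\omega\Delta\,\delta(\omega\Gamma),\\
\omega({\sim}\Gamma)=\delta(\omega\Gamma),\qquad\omega(\neg\Gamma)=\omega\Gamma,\qquad\omega({\sim}\Delta)=\omega\Delta,\qquad\omega(\neg\Delta)=\delta^{-1}(\omega\Delta).
\end{gather*}
By \eqref{eq:infl}, $\omega\Gamma$ denotes $\Gamma$ and $\omega\Delta$ denotes ${\sim}\Delta$. Treat variables like formulas, and let $R_0$ consist of all linear one-premise rules whose premise and conclusion have the same word. Put $R=R_0$ in case 1 and $R=R_0\cup R_1$ in case 2.

These rules hold in the class under consideration. Conversely, they give the monoid laws and make all four negations bijective. A Galois connection consisting of bijections is a pair of inverse maps, and it follows that the two copies of each negation agree. The rules also give ${\sim}x=x\backslash{\sim}t$ and $\neg x={\sim}t/x$, and cyclicity in case 2. So the class is exactly that of the $R$-algebras over $\V$. Since $R$ is linear, all search spaces are tame.

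The parity of an exponent records the sort of the formula occurrence. Hence structures of the same sort with the same word reduce to each other by $R_0$. Every word belongs to structures of both sorts, and $\Gamma\mapsto\neg\Gamma$ and $\Delta\mapsto{\sim}\Delta$ preserve words. So $\red$ induces a single preorder on words, preserved by concatenation and by $\delta^{\pm1}$.

\emph{Search spaces.} Let $\varphi_0\Rightarrow\psi_0$ be false under $v$ in a member $A$ of the class. From now on we use only structures and words made of its subformulas. The \emph{size} of a word is the total number of symbols in its formulas. By linearity, the sequents whose words have size at most $n$ form a search space. In particular, reduction does not increase size.

In case 1 we need a finer measure. The \emph{cost} of $w=\varphi_1^{(k_1)}\cdots\varphi_r^{(k_r)}$ is
\[
2\operatorname{size}(w)+\sum_{i=1}^r|k_{i+1}-k_i|,\qquad\text{where }k_{r+1}=k_1+2,
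\]
and the empty word has cost $0$. Cost is invariant under the rotation $ww'\mapsto w'\,\delta w$, hence under $\delta$, and does not increase when letters are deleted. Display postulates only rotate words. Consider an introduction rule with principal letter $\chi^{(k)}$. By inspection of the definition of $\omega$, the word of a premise arises, up to rotation, by deleting some letters and replacing $\chi^{(k)}$ with at most two letters of smaller total size. The new exponents equal $k$, except that one may be $k\pm1$. The sum of differences thus grows by at most $2$, so the cost does not grow. The sequents of cost at most $n$ therefore form a search space.

Let $K$ consist of the sequents of cost at most $n$ in case 1, and of size at most $n$ in case 2, with $n$ large enough that $K$ contains $\varphi_0\Rightarrow\psi_0$.

\emph{Support.} Every word has finitely many reducts. In case 2 this follows from the bound on size. In case 1, $w\red w'$ implies that $w'\psi_0^{(1)}$ costs no more than $w\psi_0^{(1)}$, which bounds the exponents of $w'$ as well. By recursion on size, define finite subsets of $A^+$ by
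\[
C_w=\cl\Bigl(\{v(w'):w\red w'\}\cup\bigcup\{C_{w_1}\circ C_{w_2}:w\red w_1w_2,\ w_1\ne\varepsilon\ne w_2\}\Bigr).
\]
Then $C_\varepsilon=\{\bot,t\}$, so $C_w\circ C_{w'}\subseteq C_{ww'}$ for all words. Also $\delta C_w=C_{\delta w}$, and $C_{w'}\subseteq C_w$ if $w\red w'$. By \eqref{eq:infl}, the sets $A_\Gamma=C_{\omega\Gamma}$ and $A_\Delta=\neg C_{\omega\Delta}$ form a support. By Proposition \ref{prop:sound}, the associated algebra $B$ belongs to the class. An element of $D^\sigma$ depends only on the word of its argument.

In case 2 the grades have finitely many words. So $B$ is finite, and Proposition \ref{prop:counter} completes the proof.

\emph{A finite subalgebra in case 1.} The words of grades are closed under $\delta^{\pm1}$. They have bounded size and bounded differences of exponents, so they fall into finitely many $\delta$-orbits. On either sort, $\delta$ is computed by the meta-structure ${\sim}{\sim}X$. Equation \eqref{eq:component} and Lemma \ref{lem:eval}.1 therefore give
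\[
(\delta\beta)^\sigma(\delta w)=\delta(\beta^\sigma(w))\qquad(\beta\in B).
\]
Fix $m>n$. The fixed points of the automorphism $\delta^m$ form a subalgebra $B_0$ of $B$. It is finite, since its elements are determined by their values at finitely many words. For each letter $p$, put
\[
h(p)^\sigma(w)=\bigvee\{\delta^{mk}v(p):k\in\mathbb Z,\ w\red\delta^{mk}\omega(p^\sigma)\}.
\]
This defines an element of $D^\sigma$, by (S1)--(S3). The word $p^{(2mk)}p^{(2ml+1)}$ has cost greater than $n$ unless $k=l$. This gives both $N(h(p)^+,h(p)^-)$ and (T2), while the term $k=0$ gives (T1). Moreover $h(p)$ is fixed by $\delta^m$. So $h$ takes values in $B_0$, and refutes $\varphi_0\Rightarrow\psi_0$ by Proposition \ref{prop:counter}.
\end{proof}

In particular, distributive involutive FL-algebras have a decidable equational theory, since they form a finitely based variety with the FMP. Item 2 adds the FMP to the decidability results of \cite{Koz11} for the cyclic case and of \cite{Bra} for RW, which is the commutative case.

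\section{Conclusions and further directions}\label{sec:concl}

\paragraph{Which search spaces?} Of the two FMP criteria in \cite{LE}, finiteness of search carries over to distributive logics with no further hypothesis, and finiteness up to interderivability does not. Theorem \ref{thm:infl} lies between the two. It would be useful to have a syntactic condition on $R$ guaranteeing that supports exist.

\paragraph{Which lattice varieties?} Theorem \ref{thm:main} cannot hold for every $\V$. In the pure lattice language all searches are finite, but the variety of modular lattices is not generated by its finite members \cite{Fre}. We do not know whether the theorem holds for some proper variety that is not locally finite.

\paragraph{Rules with structural conjunction.} In the Lambek signature, \cite{GJ17} also treats rules that mention a structural conjunction. Our results do not cover such rules. Any extension in this direction is limited by \cite{GJKR}, where adding an operation with $x\wedge\neg x=\bot$ to distributive residuated lattices is shown to destroy decidability.

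\begin{thebibliography}{99}
\small
\bibitem{Abr} V.~M. Abrusci. Phase semantics and sequent calculus for pure noncommutative classical linear propositional logic. \emph{J. Symbolic Logic} 56, 1991.
\bibitem{Barr} M. Barr. \emph{$*$-Autonomous Categories}, with an appendix by P.-H. Chu. Lecture Notes in Math. 752, Springer, 1979.
\bibitem{Ber} R. Berger. The undecidability of the domino problem. \emph{Mem. Amer. Math. Soc.} 66, 1966.
\bibitem{Bra} R.~T. Brady. The Gentzenization and decidability of RW. \emph{J. Philos. Logic} 19, 1990.
\bibitem{Bus} W. Buszkowski. Interpolation and FEP for logics of residuated algebras. \emph{Logic J. IGPL} 19, 2011.
\bibitem{CGPT} J. Chen, G. Greco, A. Palmigiano and A. Tzimoulis. Syntactic completeness of proper display calculi. \emph{ACM Trans. Comput. Logic} 23, 2022.
\bibitem{CGT} A. Ciabattoni, N. Galatos and K. Terui. Algebraic proof theory for substructural logics: cut-elimination and completions. \emph{Ann. Pure Appl. Logic} 163, 2012.
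\bibitem{CP} W. Conradie and A. Palmigiano. Algorithmic correspondence and canonicity for non-distributive logics. \emph{Ann. Pure Appl. Logic} 170, 2019.
\bibitem{Day} B. Day. On closed categories of functors. In \emph{Reports of the Midwest Category Seminar IV}, Lecture Notes in Math. 137, Springer, 1970.
\bibitem{Fre} R. Freese. The variety of modular lattices is not generated by its finite members. \emph{Trans. Amer. Math. Soc.} 255, 1979.
\bibitem{GJ13} N. Galatos and P. Jipsen. Residuated frames with applications to decidability. \emph{Trans. Amer. Math. Soc.} 365, 2013.
\bibitem{GJ17} N. Galatos and P. Jipsen. Distributive residuated frames and generalized bunched implication algebras. \emph{Algebra Universalis} 78, 2017.
\bibitem{GJKR} N. Galatos, P. Jipsen, S.~B. Knudstorp and R. Ramanayake. The logic of bunched implications is undecidable. arXiv:2603.01595, 2026.
\bibitem{Gia} S. Giambrone. TW$_+$ and RW$_+$ are decidable. \emph{J. Philos. Logic} 14, 1985.
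\bibitem{LE} G. Greco, P. Jipsen, F. Liang, A. Palmigiano and A. Tzimoulis. Algebraic proof theory for LE-logics. \emph{ACM Trans. Comput. Logic} 25, 2024. arXiv:1808.04642.
\bibitem{GMPTZ} G. Greco, M. Ma, A. Palmigiano, A. Tzimoulis and Z. Zhao. Unified correspondence as a proof-theoretic tool. \emph{J. Logic Comput.} 28, 2018.
\bibitem{Koz09} M. Kozak. Distributive full Lambek calculus has the finite model property. \emph{Studia Logica} 91, 2009.
\bibitem{Koz11} M. Kozak. Cyclic involutive distributive full Lambek calculus is decidable. \emph{J. Logic Comput.} 21, 2011.
\bibitem{Rob} R.~M. Robinson. Undecidability and nonperiodicity for tilings of the plane. \emph{Invent. Math.} 12, 1971.
\bibitem{Shu} M. Shulman. The 2-Chu-Dialectica construction and the polycategory of multivariable adjunctions. \emph{Theory Appl. Categ.} 35, 2020.
\bibitem{TW} C. Tsinakis and A.~M. Wille. Minimal varieties of involutive residuated lattices. \emph{Studia Logica} 83, 2006.
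\end{thebibliography}

\end{document}
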